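# Termination of Localized Branches in an Inhomogeneously Nonlinear Lattice: Saturating Folds and a Sharp Depinning Law

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the discrete nonlinear Schrödinger lattice in which one transitional site joins a defocusing half-line to a focusing one. Earlier computations showed that a few alternating states at this interface end in saddle-node bifurcations, and that the longer ones survive to larger coupling $C$. We prove this for states of every length, and we show that the trend saturates. At frequency $\Lambda$, the folds converge geometrically to a limit between $0.74\Lambda$ and $0.75\Lambda$ that is independent of the interface. We then prove that every branch of localized states terminates, because the position $M$ of its last peak cannot change. The supremum of the couplings that admit a state with last peak $M$ is $(4/\pi^2+o(1))\Lambda M$. We also establish instability of the alternating states on one side of each fold and just before it on the other.

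## 1. Introduction

The discrete nonlinear Schrödinger (DNLS) equation is a standard model for waveguide arrays and for condensates in deep optical lattices [2]. In a uniform focusing lattice, on-site and inter-site solitons exist at arbitrarily large coupling, where an exponentially small Peierls–Nabarro (PN) barrier separates them [3]. Multi-site states can be continued from the anti-continuum (AC) limit [4]. Their stability at weak coupling is known [5], and their folds were catalogued numerically in [6].

In both applications the nonlinearity can vary in space [7]. Machacek *et al.* [1] introduced a lattice with a defocusing–focusing interface. They derived leading-order profiles and eigenvalues near the AC limit and followed five pairs of solutions numerically. Each pair ended in a saddle-node, and the longer configurations ended later. Related cascades of folds were computed near a linear defect [8], and folds of long patterns have been analyzed rigorously in bistable lattices [9]. To our knowledge, termination has not been proved for any branch of the interface model, and it was not known how far the observed trend extends.

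We answer both questions. Theorem 1 describes the branches of [1] globally, for every length. Theorem 2 applies to all localized states and gives the sharp asymptotic size of the zone around the interface in which no last peak can lie.

The second result balances the repulsion of the interface against the PN barrier, which is of size $e^{-\pi^2/h}$ at lattice spacing $h$. This exponent is familiar from upper bounds on separatrix splitting [10] and from formal exponential asymptotics [11]. We need bounds in both directions and derive them in the form required. For this we borrow band-limited interpolation, used for the DNLS equation in [12], and the device of replacing a Fourier transform by its modulus (see, e.g., [13]).

Section 2 contains the model, the theorems and their proofs. Section 3 compares them with the computations of [1], and Section 4 concludes.

## 2. Setup and Analytical Results

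### 2.1 The model and the theorems

We consider
$$i\dot u_n=-C\Delta_2u_n-d_n|u_n|^2u_n,\qquad \Delta_2u_n=u_{n+1}-2u_n+u_{n-1}.$$
Here $d_n=d_+$ for $n\ge1$, $0<d_0<d_+$, and $(d_n)_{n<0}$ is any bounded nonpositive sequence. Put $\delta_n=d_n/d_+$ and $\delta=\delta_0$. In [1], $\delta=1/11$ and $\delta_n=-9/11$ for $n<0$.

Fix $\Lambda>0$ and set $u_n=e^{i\Lambda t}v_n$. Localized profiles can be taken real [5,6]. A *state* is a nonzero real solution $v\in\ell^2$ with $C>0$. A *branch* is a connected component of the set of states in $\ell^2\times(0,\infty)$.

We use two scalings of the stationary equation:
$$x_n-\delta_nx_n^3=\varepsilon(x_{n-1}+x_{n+1}),\qquad \varepsilon=\frac{C}{\Lambda+2C},\quad v=\sqrt{\frac{\Lambda+2C}{d_+}}\,x,\tag{1}$$
$$(HU)_n=\delta_nU_n^3,\qquad H=1-h^{-2}\Delta_2,\quad h=\sqrt{\Lambda/C},\quad v=\sqrt{\Lambda/d_+}\,U.\tag{2}$$
The linear decay factor $\rho<1$ satisfies $\rho+\rho^{-1}=1/\varepsilon=2+h^2$.

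We often use the discrete maximum principle. A diagonally dominant tridiagonal operator with positive diagonal and nonpositive off-diagonal entries has a nonnegative inverse. On a half-line, a nonzero decaying solution of $h^{-2}\Delta_2z=qz$ with $q_n>0$ keeps one sign and decreases strictly in modulus from the boundary site on.

The $N$-th *lower* configuration of [1], $|1,-e,e,\dots\rangle$, excites the sites $0,\dots,N-1$ with alternating signs at $C=0$. The $N$-th *upper* configuration also excites site $N$, in phase with site $N-1$.

**Theorem 1.** *Let $\delta\le1/2$.*

*(a) For every $N\ge1$, the $N$-th lower and upper configurations are the two ends of an analytic curve that forms a whole branch. On this curve $C$ has exactly one critical point, a nondegenerate maximum $C_N$.*

*(b) The folds satisfy $C_1<C_2<\cdots$. Their limit $C_\infty$ does not depend on the $d_n$, and*
$$0.74\Lambda<C_\infty<0.75\Lambda,\qquad C_\infty-C_N\asymp\mu^N,$$
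*where $\mu<1$ solves $\mu+\mu^{-1}=10+2\Lambda/C_\infty$.*

*(c) The linearization has a real positive eigenvalue on the whole upper half of the curve. It also has one on the lower half for $C$ in some interval $(C_N',C_N]$.*

The hypothesis $\delta\le 1/2$ holds whenever $d_0$ is the mean of $d_+$ and a nonpositive value, as in [1].

The *last peak* $M$ of a state is the least integer such that $v_M,v_{M+1},\dots$ have one sign and strictly decreasing moduli.

**Theorem 2.** *Let $\delta<1$.*

*(a) The last peak is constant on every branch.*

*(b) Let $\theta>0$, and let $C/\Lambda$ be large enough, depending on $\theta$ and the $d_n$. Then every state has $M>(\pi^2/4-\theta)C/\Lambda$. Conversely, every integer $M\ge(\pi^2/4+\theta)C/\Lambda$ is the last peak of a positive single-humped state.*

*Consequently, $C$ is bounded on every branch. The supremum $C^*(M)$ of the couplings admitting a state with last peak $M$ satisfies*
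$$C^*(M)=\Big(\frac4{\pi^2}+o(1)\Big)\Lambda M\qquad(M\to\infty).$$

Constants implied by $O$, $\lesssim$ and $\asymp$ never depend on $N$, $M$, $h$, the shift $\xi$ used below, or the state.

### 2.2 The alternating branches

We prove Theorem 1(a) and (b). The parameter is $s=x_N$. We solve (1) on three blocks and impose the equation at site $N$ last. We work in
$$D=\{0\le s\le1,\ 0\le\varepsilon\le1/3,\ \varepsilon s\le1/4\},$$
where $\rho\le2/5$. Let $S$ be the nearest-neighbor sum on the block in question.

**Left tail.** For $x_0=p\ge0$, the equations on $n<0$ have a unique $\ell^2$ solution, since they come from a strictly convex coercive functional. The value $L(p,\varepsilon)=x_{-1}$ is analytic. Differentiating the equations and comparing with the linear tail $p\rho^{|n|}$ gives
$$0\le L\le\rho p,\qquad L_p\ge0,\qquad L_{pp}\le0,\qquad L_\varepsilon\le\rho'(\varepsilon)p.$$
In particular,
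$$\varepsilon L+\varepsilon^2L_\varepsilon\le\frac{2\varepsilon^2p}{\sqrt{1-4\varepsilon^2}}\le\frac3{10}p.\tag{3}$$

**Right tail.** Put $t_k=x_{N+k}$. Suppose that $\gamma<1$ satisfies
$$\gamma(1-\gamma^2s^2)\ge\varepsilon(1+\gamma^2).\tag{4}$$
Then $s\gamma^k$ is a supersolution, and monotone iteration from zero gives a solution with $0\le t_k\le s\gamma^k$. In $D$ we may take $\gamma=3\varepsilon/2$, so $t_1\le3/8$ and $t_k\le3/16$ for $k\ge2$.

The operator $1-3t^2-\varepsilon S$ is diagonally dominant on the larger box $|t_1|\le2/5$, $|t_k|\le1/5$. The solution is therefore unique in that box and analytic. By the maximum principle, $T(s,\varepsilon)=t_1$ satisfies
$$\varepsilon s\le T\le\tfrac32\varepsilon s,\qquad T_s,\ T_{ss},\ T_\varepsilon\ge0.$$

**Excited sites.** Write $x_n=(-1)^{N-1-n}y_n$. Then
$$\delta_ny_n^3-y_n=\varepsilon(y_{n-1}+y_{n+1})\quad(0\le n<N),\qquad y_{-1}=-L(y_0),\quad y_N=-s.\tag{5}$$
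We solve this as $y_n=Y_n(y_{n+1})$. For $z\ge-s$, the values $Y_n(z)$ are the roots $y\ge1$ of
$$\delta y^3-y+\varepsilon L(y)=\varepsilon z\quad(n=0),\qquad y^3-y-\varepsilon Y_{n-1}(y)=\varepsilon z\quad(n\ge1).\tag{6}$$
We claim that these roots are unique and that
$$0\le Y_n'\le\tfrac12,\qquad\varepsilon Y_n''\ge-1.\tag{7}$$

For $n=0$, the left side of (6) at $y=1$ is below $-1/4$, so a root exists. Every root satisfies
$$m:=\delta y^2\ge1-\tfrac2{15}-\tfrac14=\tfrac{37}{60}.\tag{8}$$
The derivative of the left side at a root is at least $3m-1\ge17/20$. This gives uniqueness and $0\le Y_0'\le20/51$. Moreover,
$$\varepsilon Y_0''\ge-6\delta y\,(Y_0')^3\ge-\frac{6m}{27(3m-1)^3}>-1.$$

For $n\ge1$, the left side at $y=1$ is at most $-\varepsilon$, and by induction its derivative is at least $11y^2/6$. Thus the root exists and is unique, $0\le Y_n'\le2/(11y^2)$, and
$$\varepsilon Y_n''=-(6y-\varepsilon Y_{n-1}'')(Y_n')^3>-1.$$
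This proves (7). The $y_n$ are bounded independently of $N$, because $\delta_ny_n^2\le1+2\varepsilon$ at their maximum.

Let $J$ be the Jacobian of (5). Its off-diagonal entries are $-\varepsilon$. Its diagonal entries are $3\delta_ny_n^2-1$, with $\varepsilon L_p$ added at $n=0$. Its row sums exceed $1/2$, so $J$ is positive definite, $J^{-1}$ is nonnegative, and $y$ is analytic in $(s,\varepsilon)$. Differentiating (5) and using (5) again gives
$$J\,\partial_\varepsilon(\varepsilon y)=(3\delta_ny_n^2-1)y_n+(\varepsilon L_py_0-\varepsilon L-\varepsilon^2L_\varepsilon)\,\mathbf 1_{n=0}-\varepsilon s\,\mathbf 1_{n=N-1}.$$
By (3) and (8), each entry on the right is at least $\frac{17}{20}-\frac3{10}-\frac14>0$. Hence
$$P_N:=y_{N-1}=Y_{N-1}(-s)\quad\text{satisfies}\quad\partial_\varepsilon(\varepsilon P_N)\asymp1.$$

**The fold.** The remaining equation is
$$F_N(s,\varepsilon):=s-s^3-\varepsilon(P_N+T)=0,\qquad\text{with}\quad-\partial_\varepsilon F_N\asymp1.\tag{9}$$
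We have $F_N(s,0)=s-s^3$, while $F_N<0$ on the upper boundary of $D$:

- At $\varepsilon=1/3$, $F_N\le\frac89s-s^3-\frac13<0$.
- At $\varepsilon s=1/4$, $sF_N<s^2-s^4-\frac14\le0$.

The zero set is therefore an analytic graph $\varepsilon=E_N(s)$, and $E_N$ vanishes only at $s=0$ and $s=1$. These endpoints are the lower and upper configurations. The curve is closed in the set of states. It is also open, by the implicit function theorem on each block. Thus it is a whole branch.

For $s\le1/6$, convexity gives $T_s\le T(2s)/s\le1$. Since $\partial_sP_N\le0$, it follows that $\partial_sF_N>0$ there. For $s>1/6$, (7) gives $\partial_s^2F_N\le1-6s<0$. Every critical point of $E_N$ is therefore a nondegenerate maximum, so there is exactly one, $s_N$. Since $C=\Lambda\varepsilon/(1-2\varepsilon)$, part (a) follows.

**Ordering.** Let $y=Y_0(z)$ and write $Y_0(y)=\nu y$. Then (6) gives $m\nu^3-\nu\le1/3$, and (8) forces $\nu<29/20$. Hence
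$$\varepsilon\big(L(y)+Y_0(y)\big)<\tfrac13\big(\tfrac25+\tfrac{29}{20}\big)y=\tfrac{37}{60}y\le\delta y^3\le(1-\delta)y^3.$$
This says that $y^3-y-\varepsilon Y_0(y)>\varepsilon z$, so $Y_1<Y_0$. Induction in (6) gives $Y_{n+1}<Y_n$ for $\varepsilon>0$. Therefore $E_{N+1}>E_N$ on $(0,1)$, and $C_{N+1}>C_N$.

**The limit and the rate.** Let $Y_\infty=\lim Y_n$, and define $\bar y_N=-s$ and $\bar y_n=Y_\infty(\bar y_{n+1})$ for $n<N$. This is a bounded solution, with $\bar y_n\ge1$ for $n<N$, of
$$\bar y_n^3-\bar y_n=\varepsilon(\bar y_{n-1}+\bar y_{n+1})\qquad(n<N).$$
By diagonal dominance it is the only such solution. So $P_\infty=\bar y_{N-1}$, and the corresponding $F_\infty$, $E_\infty$ and $\varepsilon_\infty=\max E_\infty$, do not depend on the $d_n$.

The difference $w=y-\bar y$ is positive on $0\le n<N$ and satisfies
$$a_nw_n=\varepsilon(w_{n-1}+w_{n+1})\quad(1\le n<N),\qquad w_N=0,\qquad a_n=y_n^2+y_n\bar y_n+\bar y_n^2-1\ge2.$$
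Also $w_0\asymp1$, since $w_0\ge(Y_0-Y_1)(y_1)$. The ratios $q_n=w_n/w_{n-1}$ obey
$$q_n=\frac{\varepsilon}{a_n-\varepsilon q_{n+1}}\le\frac15.$$
In particular, $0\le E_\infty-E_N\lesssim5^{-N}$.

Comparison with the constant solution $y_*=\sqrt{1+2\varepsilon}$ gives
$$|y_n-y_*|+|\bar y_n-y_*|\lesssim2^{-n}+2^{n-N}.$$
Thus $a_n$ differs from $2+6\varepsilon$ by an error that is summable uniformly in $N$. The recursion for $q_n$ is a contraction, so $\sum_n|q_n-\mu(\varepsilon)|\lesssim1$, where $\mu+\mu^{-1}=6+2/\varepsilon$. For $\varepsilon$ bounded away from zero this gives $P_N-P_\infty\asymp\mu(\varepsilon)^N$. By (9),
$$E_\infty(s)-E_N(s)\asymp\mu(E_N(s))^N.$$

Evaluating at $s_N$ gives a lower bound for $\varepsilon_\infty-\max E_N$, and evaluating at a maximizer of $E_\infty$ gives an upper bound. At both points $E_N=\varepsilon_\infty+O(5^{-N})$. Hence $C_\infty-C_N\asymp\mu(\varepsilon_\infty)^N$.

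**Lower bound on $C_\infty$.** Take $\varepsilon=0.2984$ and $s=0.555$. Since $\bar y_n\le y_*<1.264$, we have $P_\infty^3-P_\infty<0.2116$, so $P_\infty<1.093$. The value $\gamma=0.348$ satisfies (4), so $T\le0.19314$. Thus $F_\infty>0.3840-0.3838>0$, and $C_\infty>0.74\Lambda$.

**Upper bound on $C_\infty$.** Take $\varepsilon=0.3$, so that $\rho=1/3$. From $t_2\ge\rho T$ we get $0.9T\ge0.3s+T^3$. Hence
$$F_\infty\le G(s)-0.3P_\infty,\qquad G(s)=0.9s-\tfrac{82}{81}s^3.$$
From $\bar y_n\ge1$ we obtain $\bar y_n\ge1.22$ for $n\le N-2$, and then $\bar y_{N-2}\ge1.239$. Thus $P_\infty\ge p(s)$, where $p^3-p=0.3(1.239-s)$ and $p\ge1$. The function $p$ is concave and decreasing, with
$$p(0.5)>1.096,\qquad p(0.6)>1.084,\qquad p(1)>1.034.$$
There are three ranges to check.

- For $s\le0.5$, $G\le0.3235<0.3p$.
- For $0.5\le s\le0.6$, $0.3p\ge0.3468-0.036s$, while $\max_{s\ge0}(G+0.036s)<0.3465$.
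- For $s\ge0.6$, $G\le0.3214-0.19(s-0.6)$, while $0.3p\ge0.3252-0.0375(s-0.6)$.

So $F_\infty<0$ on the segment $\varepsilon=0.3$ of $D$. Hence $\varepsilon_\infty<0.3$, that is, $C_\infty<0.75\Lambda$. This completes (b). ∎

### 2.3 Instability

We prove Theorem 1(c) by an index count of Grillakis–Jones type [14]. Up to a positive factor, the nonzero stability eigenvalues solve $\mathcal L_-\mathcal L_+a=-\lambda^2a$, where
$$\mathcal L_+=1-3\delta_nx_n^2-\varepsilon S,\qquad\mathcal L_-=1-\delta_nx_n^2-\varepsilon S.$$
The sequence $x$ spans $\ker\mathcal L_-$ and changes sign $N-1$ times. By Sturm's theorem, $\mathcal L_-$ has $N-1$ negative eigenvalues.

The two tail blocks of $\mathcal L_+$ are positive. After they are eliminated, the block of excited sites is conjugate to $-J$ by the alternating signs. Eliminating this block too leaves the scalar $\partial_sF_N$, which has the sign of $E_N'$. So $\mathcal L_+$ has $N$ negative eigenvalues for $s\le s_N$, and $N+1$ for $s>s_N$. For $s>s_N$ it is therefore negative on an $N$-dimensional subspace of $x^\perp$.

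The same holds at the fold. Let $X(s,\varepsilon)$ be the sequence assembled from the three blocks. Its residual in (1) is $F_N\mathbf 1_{n=N}$. Differentiation shows that $\psi=X_s$ spans $\ker\mathcal L_+$ at the fold, and that $(\psi,Sx)=-\partial_\varepsilon F_N>0$. Since $\mathcal L_+x=-2(x-\varepsilon Sx)$, we get
$$(\psi,x)=\varepsilon(\psi,Sx)>0.$$
Adding multiples of $\psi$ moves the negative subspace into $x^\perp$ without changing the quadratic form. By continuity, such a subspace also exists for $s$ slightly below $s_N$.

In all these cases, consider the compression of $\mathcal L_+$ to $x^\perp$, plus $\lambda^2\mathcal L_-^{-1}$. It has at least $N$ negative eigenvalues for small $\lambda$, and $N-1$ for large $\lambda$. Its essential spectrum is always positive. It is therefore singular for some $\lambda>0$, and this $\lambda$ is an unstable eigenvalue. ∎

### 2.4 Conservation of the last peak

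We now use (2) and assume only $\delta<1$. Summation by parts gives, for any bounded $z$,
$$h^{-2}(z_0/\rho-z_1)=\sum_{n\le0}\rho^{|n|}(Hz)_n.\tag{10}$$
For a state, the maximum principle shows that $U_n$ has one sign and strictly increasing modulus on $n\le0$. Thus $M\ge0$, and (10) gives
$$h^{-2}(U_0/\rho-U_1)\le\delta U_0^3\qquad\text{whenever }U_0>0.\tag{11}$$

*Proof of Theorem 2(a).* Take $U_M>0$. By definition, $U_{M-1}\le U_M$. Suppose equality holds, so that $M\ge1$.

The reflection $z_n=U_{2M-1-n}$ is positive and solves $Hz=z^3$ for $n\le M-1$. It agrees with $U$ at the sites $M-1$ and $M$. Backward recursion then gives $(z_0,z_1)=(U_0,U_1)$. By (10), $h^{-2}(U_0/\rho-U_1)\ge U_0^3$, which contradicts (11). Hence $U_{M-1}<U_M$.

Choose $n_0>M$ with $|U_n|<1/2$ for $n>n_0$. The finitely many strict inequalities
$$U_{M-1}<U_M>U_{M+1}>\dots>U_{n_0}>0$$
persist for nearby states, and the maximum principle controls their tails beyond $n_0$. So $M$ is locally constant. ∎

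### 2.5 A band-limited soliton

Put $\langle u,w\rangle=h\sum u_nw_n$ and $\|u\|^2=\langle Hu,u\rangle$, so that $\sup|u_n|\le\|u\|$. Let $Q=\sqrt2\,\mathrm{sech}\,t$. Its Fourier transform is $\hat Q=\sqrt2\,\pi\,\mathrm{sech}(\pi k/2)$. The symbol of $H$ is $\omega(k)=1+4h^{-2}\sin^2(hk/2)$.

**Lemma.** *Fix $0<\sigma<\pi/2$, $0<K<2\pi$ and $0<\eta<1/2$, and put $R=e^{-\sigma K/h}$. For small $h$ there is a real even function $f$, with $\hat f$ supported in $|k|\le K/h$, such that $f\to Q$ in every Sobolev norm as $h\to0$. The samples $g_n=g_n^\xi=f(h(n-\xi))$, $\xi\in\mathbb R$, have the following properties.*

*(i) $Hg-g^3=O(R)$, both uniformly and in the norm $\langle\cdot,\cdot\rangle^{1/2}$.*

*(ii) There is a sequence $b$ with $\|g-b\|\lesssim R$ and $\rho^{|n-\xi|}\lesssim b_n\lesssim e^{-(1-\eta)h|n-\xi|}$.*

*(iii) If $K=\pi$, then $\hat f\ge0$. For each $\beta>\pi/2$ there is $k_\beta$ such that $\hat f(k)\ge e^{-\beta k}$ on $[k_\beta,\pi/h]$ for small $h$.*

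*Proof.* Work in the Banach algebra of real even functions with $\int(1+k^2)e^{2\sigma|k|}|\hat f|^2\,dk<\infty$. It contains $Q$. Since $K<2\pi$, we have $\omega\gtrsim1+k^2$ on $|k|\le K/h$. Hence the multiplier $\mathcal G_h=\omega^{-1}\mathbf 1_{|k|\le K/h}$ converges uniformly to $\mathcal G=(1+k^2)^{-1}$.

The operator $\mathcal GQ^2$ is Hilbert–Schmidt on this space. The operator $I-3\mathcal GQ^2$ is injective, because the only decaying solutions of the linearized soliton equation are multiples of the odd function $Q'$. It is therefore invertible. The contraction principle gives a solution of $f=\mathcal G_hf^3$ that converges to $Q$.

(i) The residual consists of samples of the part of $f^3$ with $|k|>K/h$. That part has $H^1$ norm $O(R)$.

(ii) Choose a fixed interval of $t=h(n-\xi)$ outside which $g^2\le\eta$, and put $b=g$ inside it. On the two remaining half-lines, let $b$ be the decaying solution of $(H-g^2)b=0$ with boundary values $g$. Comparison gives the bounds on $b$. Coercivity of $H-g^2$ on the half-lines, together with (i), bounds $g-b$.

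(iii) On $|k|\le\pi/h$ we have
$$\omega\hat f=(2\pi)^{-2}\,\hat f*\hat f*\hat f.$$
Since $f^3\to Q^3$ in $L^1$, we have $\hat f\to\hat Q>0$ locally uniformly. For any fixed $k_0$ and small $h$, the negative part $\hat f_-$ is thus supported in $|k|>k_0$. Hence
$$\|\hat f_-\|_{L^1}\lesssim k_0^{-2}\|\hat f\|_{L^1}^2\|\hat f_-\|_{L^1}.$$
Taking $k_0$ large gives $\hat f_-=0$.

Choose $k_\beta\ge1$ so that $\hat Q>200e^{-\beta k}$ on $[k_\beta,4k_\beta]$. For small $h$, $\hat f\ge100e^{-\beta k}$ on that interval. Suppose this bound holds on $[k/4,k/2]$, where $1\le k\le\pi/h$. Restrict the convolution to $k_1,k_2\in[k/4,3k/8]$ and use $\omega\le2k^2$. This gives
$$\hat f(k)\ge\frac{100^3}{512\pi^2}e^{-\beta k}\ge100e^{-\beta k}.$$
Induction over dyadic intervals completes the proof. ∎

### 2.6 The excluded zone

We prove the first assertion of Theorem 2(b). Suppose that a state has $M\le(\pi^2/4-\theta)h^{-2}$, with $h$ small. In the Lemma, choose $\sigma K>\pi^2-\theta$.

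At a maximum of $|U|$, equation (2) gives $\delta_nU_n^2\ge1$. So the least $m$ such that $|U_n|\le1/4$ for all $n\ge m$ satisfies $m\ge1$. After a change of sign, $U_{m-1}>U_m>\dots>0$. The equation at $m$ gives $U_{m-1}\le3U_m$, so $U_m\in(1/12,1/4]$. We can therefore choose $\xi$ with $g_m=U_m$ and $h(m-\xi)\in[2,4]$.

For $n\ge1$, the difference $r=U-g$ satisfies
$$(H-V)r=O(R),\qquad V=U^2+Ug+g^2\ge0.$$
On $n\ge m$ we have $V<1/2$, and $r_m=0$. The maximum principle gives $r=O(R)$ there.

Now go backward. With $\zeta_n=\max(|r_n|,|r_{n+1}-r_n|/h)$, we have $\zeta_m\lesssim R/h$ and
$$\zeta_{n-1}\le\big(1+(h+h^2)B_n\big)\zeta_n+O(hR),\qquad B_n=\max(1,|1-V_n|).$$
As long as $\zeta_n\le1/10$, the factor $B_n$ is bounded, and it equals $1$ except at the $O(1/h)$ sites where $|g_n|>1/2$. Hence
$$\zeta_n\lesssim h^{-1}R\,e^{(h+h^2)(m-n)}\tag{12}$$
for $0\le n\le m$, as long as the right side stays small.

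First apply (12) down to $n_*=\max(0,m-\lceil6/h\rceil)$. On $[n_*,m]$ it gives $U_n=Q(h(n-\xi))+o(1)$. If $n_*>0$, this interval contains both sides of the maximum of $Q$, so $M>n_*$. In either case $m\le M+\lceil6/h\rceil$.

It follows that $h^2m$ is bounded and that $h^{-3}Re^{4hm}\to0$. Thus (12) holds down to $n=0$. Since $\rho\ge e^{-h}$, part (ii) of the Lemma gives $g_0\gtrsim e^{-hm}$, and $g_n\ge-O(R)$ for all $n$. Therefore
$$h^{-2}\zeta_0+R/h=o(g_0^3).$$

Applying (10) to $g$ now yields
$$h^{-2}(g_0/\rho-g_1)\ge g_0^3-O(R/h)=(1-o(1))g_0^3.$$
On the other hand, $U_0=(1+o(1))g_0>0$, so (11) bounds the same quantity above by $(\delta+o(1))g_0^3$. This contradicts $\delta<1$. ∎

### 2.7 Pinned states beyond the excluded zone

Let $M\ge(\pi^2/4+\theta)h^{-2}$. In the Lemma take $K=\pi$ and $\sigma=3/2$. Choose $\eta$ small and $\beta\in(\pi/2,3)$ so that
$$(1-\eta)(\pi^2+4\theta)>2\pi\beta.\tag{13}$$
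We find a local maximum of
$$\mathcal J(u)=\frac{h\sum\delta_nu_n^4}{\|u\|^4}.$$
Let $\mathcal J_0\ge\mathcal J$ be the same quotient with $\delta_n\equiv1$.

**Reduction to the position.** The lattice transform $\tilde u(k)=h\sum u_ne^{-ikhn}$, $|k|<\pi/h$, satisfies $\tilde g^\xi=e^{-ikh\xi}\hat f$. So $g^\xi$ is orthogonal to $\tau^\xi_n=f'(h(n-\xi))$ in the inner product of $\|\cdot\|$. Let $Z^\xi$ be the orthogonal complement of these two vectors. For small $h$,
$$\langle g^2,r^2\rangle\le\tfrac15\|r\|^2\qquad(r\in Z^\xi).\tag{14}$$

Indeed, suppose (14) fails along a sequence $h\to0$, with $\|r\|=1$. The piecewise-linear interpolants, centered at $\xi$, have a subsequence converging weakly in $H^1$ and locally uniformly. Its limit $\phi$ is $H^1$-orthogonal to $Q$ and $Q'$, with $\|\phi\|_{H^1}\le1$ and $\int Q^2\phi^2\ge1/5$. But the Pöschl–Teller problem $\phi-\phi''=\lambda Q^2\phi$ has eigenvalues $1,3,6,\dots$, and its first two eigenfunctions are $Q$ and $Q'$. This forces $\int Q^2\phi^2\le1/6$, a contradiction.

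By part (i) of the Lemma, for $r\in Z^\xi$,
$$\mathcal J_0(g+r)=\mathcal J_0(g)+O(R\|r\|)+\frac{6\langle g^2,r^2\rangle-(2+o(1))\|r\|^2}{\|g\|^4}+O(\|r\|^3),$$
and third derivatives are uniformly bounded. By (14), this function is uniformly strictly concave on a ball of fixed radius in $Z^\xi$. Its maximum $j_0(\xi)$ is attained at a point with $\|r\|\lesssim R$, and $j_0$ has period $1$.

For $|\xi-M|\le1/4$, part (ii) shows that $g$ is $O(e^{-c/h})$ on $n\le0$, for some $c>0$. The same concavity therefore holds for $\mathcal J$. Its maximum $j(\xi)\le j_0(\xi)$ is continuous in $\xi$ and is attained at a point with $\|r\|\lesssim e^{-c/h}$.

**The barrier.** We claim that
$$j_0(0)-j_0(\pm\tfrac14)\gtrsim e^{-2\pi\beta/h}.\tag{15}$$
Let $u=g^\xi+r$ attain $j_0(\xi)$, where $\xi=\pm1/4$. Let $u^\#$ be the real even sequence with transform $|\tilde u|$. Then $\|u^\#\|=\|u\|$. Since $\hat f\ge0$, we also have $\|u^\#-g^0\|\le\|r\|$. As $\tau^0$ is odd, a multiple of $u^\#$ is admissible at $\xi=0$. So $j_0(0)\ge\mathcal J_0(u^\#)$.

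Next,
$$h\sum\big[(u_n^\#)^4-u_n^4\big]=\frac1{(2\pi)^3}\int\Big[\prod_{j=1}^4|\tilde u(k_j)|-\mathrm{Re}\prod_{j=1}^4\tilde u(k_j)\Big]dk_1\,dk_2\,dk_3,$$
where $k_4\in(-\pi/h,\pi/h)$ is fixed by $\sum k_j\in(2\pi/h)\mathbb Z$. The integrand is nonnegative.

Restrict the integral to the unit cube centered at $k_1=k_2=k_3=\pi/(2h)$. There $\sum k_j=2\pi/h$, so part (iii) gives $\prod\hat f(k_j)\ge e^{-2\pi\beta/h}$. Also
$$\|\tilde r\|_{L^2}\lesssim R=o(e^{-\beta\pi/(2h)}).$$
By Chebyshev's inequality, $|\tilde r(k_j)|\le\hat f(k_j)/10$ for all four $j$, outside a subset of the cube of measure $o(1)$. On the rest, the argument of $\prod\tilde u(k_j)$ is within $4\arcsin(1/10)<\pi/6$ of $-2\pi\xi=\mp\pi/2$. The integrand there is at least $\frac12(0.9)^4e^{-2\pi\beta/h}$. This proves (15).

**The interface cannot overcome the barrier.** Evaluate $\mathcal J$ at the maximizer of $\mathcal J_0$ for $\xi=M$. Part (ii) gives
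$$j(M)\ge j_0(0)-O\big(e^{-4(1-\eta)hM}+R^4\big).$$
By (13) and $\beta<3$, the error is $o(e^{-2\pi\beta/h})$. Hence $j(M)>j(M\pm\frac14)$, and $j$ has an interior maximum at some $\xi$ with $|\xi-M|<1/4$.

Let $u=g^\xi+r$ be the corresponding maximizer. The derivative of $\langle Hu,\tau^{\xi'}\rangle$ in $\xi'$ at $\xi$ is $h(\|\tau\|^2+o(1))\ne0$. By the implicit function theorem, every sequence near $u$ is a multiple of some $g^{\xi'}+r'$, with $r'\in Z^{\xi'}$ and $\xi'$ near $\xi$. Thus $u$ is a local maximum of $\mathcal J$, and a multiple $U=(1+o(1))u$ solves (2).

Finally, $f$ is even, $f\to Q$ in $C^2$, and $Q''(0)<0$. On $h|n-\xi|\le3$, the sequence $g$ therefore rises to site $M$ and then falls, in steps $\gtrsim h^2$. The exponentially small $r$ does not alter this. Outside that interval $|U|<1/2$, so the maximum principle makes both tails positive and monotone. Hence $U$ is positive and single-humped, with last peak $M$.

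This proves Theorem 2(b). The two bounds in (b) give the asymptotics of $C^*(M)$, and together with (a) they bound $C$ on every branch. ∎

## 3. Comparison with Earlier Numerical Results

No new computations are reported here. The first three folds found in [1] are at $C=0.15$, $0.575$ and $0.725$, which we read with $\Lambda=1$. Theorem 1 proves their ordering and extends it to every $N$. It also places all later folds between the third one and $0.75$. The remaining gap decays like $\mu^N$, with $0.079<\mu<0.080$. Adding sites beyond the third therefore gains almost nothing, whatever the defocusing profile.

The upper states were observed in [1] to be unstable, and Theorem 1(c) proves this for every length and coupling. It also shows that the lower states acquire a real instability strictly before the fold. This includes the single-site state $|1\rangle$, which is stable at weak coupling.

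The $N$-th branch has last peak $M=N-1$ throughout. It stays below $0.75\Lambda$, although Theorem 2 shows that other states with the same last peak exist up to about $4\Lambda N/\pi^2$. The constant arises from equating the interface energy $e^{-4hM}$ with the PN barrier $e^{-\pi^2/h}$.

## 4. Conclusions

We have shown that the interface terminates every branch of localized states at fixed positive frequency. The alternating branches each have one fold, and these folds increase to a universal finite limit. For general states, the position of the last peak is conserved along a branch, and it gives a linear bound on the coupling with the sharp constant $4/\pi^2$.

Some questions remain open. We have not shown that the states of Section 2.7 connect to the AC limit, nor located the oscillatory instabilities of the lower branches. The ordering of the folds for $\delta>1/2$ and the two-dimensional interface also call for further study.
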